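\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\rank}{\mathrm{rank}}

\title[Second main theorems for moving hyperplanes]{A short proof of the truncated second main theorems for degenerate meromorphic mappings and moving hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Quang's second main theorems with truncated counting functions for possibly degenerate meromorphic mappings into $\P^n(\C)$ and moving hyperplanes. The block Wronskian of the earlier proofs is replaced by an elementary inequality for a truncated height. This reduces the theorems to Cartan's theorem for $s+2$ fixed hyperplanes of $\P^s(\C)$.
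\end{abstract}

\def\thefootnote{}
\footnotetext{2020 Mathematics Subject Classification: Primary 32H30, 32A22; Secondary 30D35.\\
Key words and phrases: second main theorem, moving hyperplane, truncated counting function, height.}

\maketitle

\section{Introduction}

Cartan's second main theorem \cite{Ca} bounds the growth of a linearly nondegenerate holomorphic curve by the truncated counting functions of finitely many fixed hyperplanes. For moving hyperplanes, estimates of this kind were obtained by M. Ru \cite{Ru} and by D. D. Thai and S. D. Quang \cite{TQ05} in the nondegenerate case. The degenerate case was first treated by M. Ru and J. T.-Y. Wang \cite{RW}, whose estimate was sharpened in \cite{TQ08}.

We recall two later results, in which the rank of the mapping appears. Let $f=(f_0:\cdots:f_n):\C^m\to\P^n(\C)$ be a meromorphic mapping. Let $a_1,\ldots,a_q$ be meromorphic mappings of $\C^m$ into $\P^n(\C)^*$ in general position, with $(f,a_i)\not\equiv0$ for all $i$. Let $\RR$ be the field generated over $\C$ by the ratios of the coordinates of each $a_i$, and let $\rank_\RR(f)$ be the dimension of the span of $f_0,\ldots,f_n$ over $\RR$.

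\medskip\noindent
\textbf{Theorem A} (Quang \cite[Theorem 1.1]{Q16}, as stated in the arXiv version). {\it If $\rank_\RR(f)=k+1$ and $q\ge 2n-k+2$, then
\begin{align*}
&\mathrm{(a)}\ \ ||\ \frac{q}{2n-k+2}T_f(r)\le\sum_{i=1}^qN^{[k]}_{(f,a_i)}(r)+o(T_f(r))+O(\max_iT_{a_i}(r)),\\
&\mathrm{(b)}\ \ ||\ \frac{q-n+2k-1}{n+k+1}T_f(r)\le\sum_{i=1}^qN^{[k]}_{(f,a_i)}(r)+o(T_f(r))+O(\max_iT_{a_i}(r)).
\end{align*}}

\noindent
\textbf{Theorem B} (Quang \cite[Theorem 1.1(a)]{Q19}). {\it Under the same assumptions,
$$||\ \frac{q-n+k}{n+2}T_f(r)\le\sum_{i=1}^qN^{[k]}_{(f,a_i)}(r)+o(T_f(r))+O(\max_iT_{a_i}(r)).$$}

Both proofs start from a chain of linear relations over $\RR$ among the normalized functions $(f,a_i)$. The difficulty is that the relations overlap: if one estimates them separately and adds the results, some counting functions occur more than once. Most of each proof is therefore devoted to a lemma (Lemma 3.1 in both papers) which differentiates all the relations at once, assembles the derivatives into a block Wronskian matrix with moving coefficients, and estimates the sizes and the divisors of its minors.

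The purpose of this paper is to show that this construction is unnecessary. We prove both theorems together, in the following form.

\begin{theorem}\label{main}
Let $f:\C^m\to\P^n(\C)$ be a meromorphic mapping, and let $a_1,\ldots,a_q$ be meromorphic mappings of $\C^m$ into $\P^n(\C)^*$ in general position with $(f,a_i)\not\equiv0$ for all $i$. Suppose that $\rank_\RR(f)=k+1$ and $q\ge2n-k+2$, and put $d=\min\{2k+1,n+2\}$. Then
$$||\ \Bigl(1+\frac{q-(2n-k+2)}{d}\Bigr)T_f(r)\le\sum_{i=1}^qN^{[k]}_{(f,a_i)}(r)+o(T_f(r))+O(\max_iT_{a_i}(r)).$$
\end{theorem}

The idea is to attach to a finite set $F$ of functions a \emph{truncated height} $H_F$. It is the characteristic function of the mapping defined by $F$, plus the counting function, truncated to level $k$, of the greatest common divisor of $F$. If the spans of $F$ and $G$ share a function $h\not\equiv0$, then, up to the error term,
$$H_{F\cup G}\le H_F+H_G-H_h.$$
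Cartan's theorem, applied to the single relation that expresses $h$ in terms of $G$, produces an unwanted term $+H_h$. The two terms cancel. Thus the relations can be used one at a time, and nothing is counted twice.

\medskip\noindent
\textit{Remark.} 1) As $0\le k\le n$, each of the numbers $2n-k+2$, $n+k+1$ and $n+2$ is at least $d$. Replacing $d$ by these numbers gives Theorem A(a), Theorem A(b) and Theorem B, respectively.

2) Our contribution is the proof rather than the estimate. The value $2k+1$ is not stated in \cite{Q19}, but it can be read off from the argument there.

3) The chain of minimal subsets in Lemma \ref{chain} is a shortened form of the one in \cite{Q16,Q19}; similar chains go back to Brownawell and Masser \cite{BM}. The ordering of the counting functions in the last step is taken from \cite{Q16}. The displayed inequality for $H$ is analogous to the known inequality for the heights of the sum and the intersection of two subspaces over a number field \cite{SV}, although our height is a different and more elementary one.

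\section{Basic notions and auxiliary results}

\noindent
\textbf{(a)} Divisors and characteristic functions.

We use the standard notation of Nevanlinna theory (see \cite{NW}). Inequalities, minima and positive parts $\nu^+=\max\{\nu,0\}$ of divisors on $\C^m$ are understood coefficientwise, along each irreducible hypersurface. The counting function $N(r,\nu)$, $r>1$, is additive and increasing in $\nu$. A meromorphic function $u\not\equiv0$ has divisor $\nu_u=\nu_u^0-\nu_u^\infty$, and $N^{[k]}_u(r)=N(r,\min\{\nu^0_u,k\})$. Every divisor on $\C^m$ is the divisor of a meromorphic function.

Let $\eta$ be the rotation invariant probability measure on the sphere $S(r)=\{\|z\|=r\}$. Jensen's formula reads
$$\int_{S(r)}\log|u|\,\eta=N(r,\nu_u)+O(1).$$
We put $m(r,u)=\int_{S(r)}\log^+|u|\,\eta$ and $T(r,u)=m(r,u)+N(r,\nu_u^\infty)$. A representation $f=(f_0:\cdots:f_n)$ is reduced if the $f_v$ are holomorphic and have no common zeros in codimension one. In this case
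$$T_f(r)=\int_{S(r)}\log\max_v|f_v|\,\eta+O(1).$$
The symbol $||$ indicates that an estimate holds for $r$ outside a set of finite Lebesgue measure.

\medskip\noindent
\textbf{(b)} Moving hyperplanes.

Fix reduced representations $f=(f_0:\cdots:f_n)$ and $a_i=(a_{i0}:\cdots:a_{in})$, and put $(f,a_i)=\sum_vf_va_{iv}$. Dividing $(a_{i0},\ldots,a_{in})$ by one of its nonzero entries gives a vector $\tilde a_i\in\RR^{n+1}$. General position means that any $n+1$ of the $\tilde a_i$ have nonzero determinant. Each $c\in\RR$ is a rational expression in the ratios $a_{iv}/a_{il}$, so
\begin{equation}\label{small}
T(r,c)=O(\max_iT_{a_i}(r))+O(1)\qquad(c\in\RR).
\end{equation}

\noindent
\textbf{(c)} Cartan's theorem.

We need only the simplest case of the second main theorem for fixed hyperplanes (\cite{Ca} for $m=1$; see \cite{Fu,NW} for all $m$).

\begin{theorem}[Cartan]\label{cartan}
Let $\varphi=(\varphi_0:\cdots:\varphi_s)$, $s\ge1$, be a reduced representation of a meromorphic mapping of $\C^m$ into $\P^s(\C)$, with $\varphi_0,\ldots,\varphi_s$ linearly independent over $\C$. Put $\varphi_{s+1}=\varphi_0+\cdots+\varphi_s$. Then
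$$||\ T_\varphi(r)\le\sum_{j=0}^{s+1}N^{[s]}_{\varphi_j}(r)+o(T_\varphi(r)).$$
\end{theorem}

For completeness we recall the classical proof, which is not used later. By \cite[Proposition 4.5]{Fu}, there is a generalized Wronskian $W=\det(\mathcal D^{\alpha_i}\varphi_j)_{0\le i,j\le s}\not\equiv0$, with $|\alpha_i|\le s$, which is multiplied by $\psi^{s+1}$ when all $\varphi_j$ are multiplied by a meromorphic function $\psi$. Put $\Phi=\varphi_0\cdots\varphi_{s+1}/W$ and $\Delta_l=\det(\mathcal D^{\alpha_i}\varphi_j/\varphi_j)_{j\ne l}$ for $0\le l\le s+1$. Then $\varphi_l=\pm\Phi\Delta_l$. Since $\Delta_l$ is unchanged when all $\varphi_j$ are divided by $\varphi_0$, the lemma on the logarithmic derivative gives $||\ m(r,\Delta_l)=o(T_\varphi(r))$. Hence $||\ T_\varphi(r)\le N(r,\nu_\Phi)+o(T_\varphi(r))$. Along any irreducible hypersurface some $\varphi_l$ has order zero, and there $\nu_\Phi=-\nu_{\Delta_l}\le\sum_j\min\{\nu_{\varphi_j},s\}$.

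\section{Proof of Theorem \ref{main}}

If $f$ is constant there is nothing to prove, so we assume that $T_f(r)\to\infty$. We write $X\preceq Y$ for
$$||\ X(r)\le Y(r)+o(T_f(r))+O(\max_iT_{a_i}(r)).$$
Spans $\langle\,\cdot\,\rangle$, dimensions and linear independence refer to the field $\RR$. Put
$$V=\langle f_0,\ldots,f_n\rangle,\qquad g_i=(f,\tilde a_i)\in V\setminus\{0\},\qquad N_i(r)=N^{[k]}_{(f,a_i)}(r),$$
so that $\dim V=k+1$.

For a nonempty finite set $F\subset V\setminus\{0\}$, let $\|F\|=\max_{u\in F}|u|$ and $\nu_F=\min_{u\in F}\nu_u$. We define the \emph{truncated height} of $F$ by
$$H_F(r)=\int_{S(r)}\log\|F\|\,\eta-N\bigl(r,(\nu_F-k)^+\bigr),$$
and we write $H_u$ for $H_{\{u\}}$. Jensen's formula gives
\begin{equation}\label{single}
H_u(r)=N(r,\min\{\nu_u,k\})+O(1).
\end{equation}
In particular $H_{g_i}\preceq N_i$, because $\nu_{g_i}\le\nu_{(f,a_i)}$. At the other extreme, the set $F_0$ of nonzero coordinates of $f$ spans $V$ and has $\nu_{F_0}=0$, so $H_{F_0}=T_f+O(1)$.

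\begin{lemma}\label{height}
Let $F,G$ be nonempty finite subsets of $V\setminus\{0\}$.

$\mathrm{(i)}$ If $G\subset\langle F\rangle$, then $H_G\preceq H_F$.

$\mathrm{(ii)}$ If $0\ne h\in\langle F\rangle\cap\langle G\rangle$, then $H_{F\cup G}+H_h\preceq H_F+H_G$.

$\mathrm{(iii)}$ If $G$ is linearly independent, $\sharp G\ge2$, and $h=\sum_{u\in G}c_uu$ with all $c_u\in\RR\setminus\{0\}$, then $H_G\preceq H_h+\sum_{u\in G}H_u$.
\end{lemma}

\noindent\textbf{Proof.}
(i) Write the elements of $G$ as linear combinations of those of $F$, and let $c$ run over the nonzero coefficients. Then
$$\log\|G\|\le\log\|F\|+\sum_c\log^+|c|+O(1),\qquad \nu_F\le\nu_G+\sum_c\nu^\infty_c.$$
The second inequality gives $(\nu_F-k)^+\le(\nu_G-k)^++\sum_c\nu^\infty_c$. Hence $H_G\le H_F+\sum_cT(r,c)+O(1)$, and \eqref{small} applies.

(ii) By (i), we may adjoin $h$ to both $F$ and $G$. Then
\begin{align*}
\|F\cup G\|&=\max\{\|F\|,\|G\|\},& |h|&\le\min\{\|F\|,\|G\|\},\\
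\nu_{F\cup G}&=\min\{\nu_F,\nu_G\},& \nu_h&\ge\max\{\nu_F,\nu_G\}.
\end{align*}
The first line gives $\|F\cup G\|\cdot|h|\le\|F\|\cdot\|G\|$. The second gives
$$(\nu_{F\cup G}-k)^++(\nu_h-k)^+\ge(\nu_F-k)^++(\nu_G-k)^+.$$
The assertion follows from the definition of $H$.

(iii) By (i), we may replace each $u$ by $c_uu$. Thus $G=\{u_0,\ldots,u_s\}$ with $1\le s\le k$, and $u_{s+1}:=h=u_0+\cdots+u_s$. Choose a meromorphic function $w$ with divisor $\nu_G$. Then $\varphi=(u_0/w:\cdots:u_s/w)$ satisfies the hypotheses of Theorem \ref{cartan}, and by Jensen's formula
$$H_G(r)=T_\varphi(r)+N(r,\min\{\nu_G,k\})+O(1).$$
Put $\pi=(-\nu_G)^+$. The $u_j$ are combinations of the holomorphic functions $f_v$ with coefficients in $\RR$, so $N(r,\pi)\preceq0$ by \eqref{small}. Consequently $T_\varphi\preceq H_G\preceq H_{F_0}\preceq T_f$, and the error term of Theorem \ref{cartan} is absorbed by $\preceq$. Since $s\le k$, that theorem yields
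$$H_G\preceq N\Bigl(r,\ \min\{\nu_G,k\}+\sum_{j=0}^{s+1}\min\{\nu_{u_j}-\nu_G,k\}\Bigr).$$
The divisor on the right is at most $\sum_{j=0}^{s+1}\min\{\nu_{u_j},k\}+(s+1)\pi$. Indeed, along an irreducible hypersurface choose $l$ with $\nu_{u_l}=\nu_G$. The term $j=l$ vanishes, the term $\min\{\nu_G,k\}$ equals $\min\{\nu_{u_l},k\}$, and each term with $j\ne l$ is at most $\min\{\nu_{u_j},k\}+\pi$. Now apply \eqref{single}.\hfill$\square$

\begin{lemma}\label{chain}
Every set $A\subset\{1,\ldots,q\}$ with $\sharp A=2n-k+2$ has a subset $J$ such that $\sharp J\le d$ and $T_f\preceq\sum_{j\in J}N_j$.
\end{lemma}

\noindent\textbf{Proof.}
The linear map $\RR^{n+1}\to V$, $a\mapsto(f,a)$, is onto and has kernel of dimension $n-k$. So the preimage of a proper subspace $U$ of $V$ has dimension $\dim U+n-k\le n$. By general position,
\begin{equation}\label{count}
\sharp\{i:\ g_i\in U\}\le\dim U+n-k\qquad(U\subsetneq V).
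\end{equation}

Write $g_I=\{g_i:i\in I\}$. We construct nonempty sets $I_0\subset I_1\subset\cdots$ in $A$ such that
\begin{equation}\label{induction}
H_{g_{I_t}}\preceq\sum_{i\in I_t}N_i,\qquad \sharp I_t=\dim\langle g_{I_t}\rangle+t.
\end{equation}
Any one-element subset of $A$ serves as $I_0$. Suppose that $I=I_t$ has been constructed and that $U=\langle g_I\rangle\ne V$. Put $A'=\{i\in A:g_i\notin U\}$ and $U'=\langle g_{A'}\rangle$. Then $U\cap U'\ne\{0\}$. Otherwise both subspaces would be proper, with $\dim U+\dim U'\le k+1$, and \eqref{count} would give $\sharp A\le k+1+2(n-k)=2n-k+1$.

Choose a minimal subset $E\subset A'$ for which $\langle g_E\rangle$ contains some $h\in U\setminus\{0\}$. Clearly $\sharp E\ge2$. By minimality, the $g_e$ $(e\in E)$ are linearly independent, all of them occur in $h$ with nonzero coefficient, and any $\sharp E-1$ of them span a subspace that meets $U$ only in $0$. Hence passing from $I$ to $I_{t+1}=I\cup E$ raises the dimension by exactly $\sharp E-1\ge1$. By Lemma \ref{height}(ii) and (iii),
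$$H_{g_{I\cup E}}\preceq H_{g_I}+\bigl(H_{g_E}-H_h\bigr)\preceq\sum_{i\in I}N_i+\sum_{e\in E}N_e.$$
This proves \eqref{induction} for $t+1$.

After $l\le k$ steps we reach a set $J=I_l$ with $\langle g_J\rangle=V$. By Lemma \ref{height}(i),
$$T_f\preceq H_{F_0}\preceq H_{g_J}\preceq\sum_{j\in J}N_j.$$
If $l\ge1$, then \eqref{count} applied to $\langle g_{I_{l-1}}\rangle$ gives $l-1\le n-k$. Therefore $\sharp J=k+1+l\le\min\{2k+1,n+2\}=d$.\hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{main}.}
There are finitely many sets $A$, so Lemma \ref{chain} holds for all of them with one exceptional set and one error term. Given $r$ outside that set, let $A$ consist of the indices of the $2n-k+2$ smallest numbers among $N_1(r),\ldots,N_q(r)$, and let $J\subset A$ be the subset given by the lemma. Each $i\notin A$ satisfies $N_i(r)\ge\frac1d\sum_{j\in J}N_j(r)$. Hence
$$\sum_{i=1}^qN_i(r)\ge\Bigl(1+\frac{q-(2n-k+2)}{d}\Bigr)\sum_{j\in J}N_j(r),$$
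and the theorem follows from Lemma \ref{chain}.\hfill$\square$

\end{document}
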